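\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Neighborliness of centrally symmetric polytopes]{Sharper bounds on the neighborliness of centrally symmetric polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $k$-neighborly centrally symmetric $d$-polytope has at most
$k\left(\frac{k}{k-1}\right)^{d-1}$ vertices. Consequently, the largest
neighborliness $k(d,n)$ possible with $2m=2(n+d)$ vertices is at most
$1+d/(1+\log(m/d))$. For large $m/d$ we show that
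$$k(d,n)\geq\Big(\frac1{2e}+\eta\Big)\frac{d}{\log(m/d)}-O(1)$$
with an absolute $\eta>0$, so the Donoho--Tanner constant $1/(2e)$ is not optimal.
We also determine $k(d,n)$ asymptotically when $n\to\infty$ and $n=o(d)$.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the following question:
{\bf What is the constant in the Linial--Novik theorem on the neighborliness of
centrally symmetric polytopes?}
We begin with the definitions. A polytope $P\subset\R^d$ is {\em centrally
symmetric} (cs) if $P=-P$. Such a polytope, with at least $2k$ vertices, is
{\em $k$-neighborly} if any $k$ vertices that include no antipodal pair form the
vertex set of a face. For $d\geq2$ and $n\geq1$ we write $m:=n+d$, and we let
$k(d,n)$ be the maximal $k$ for which some cs $d$-polytope with $2m$ vertices is
$k$-neighborly. All logarithms are natural.

McMullen and Shephard \cite{McMShep} showed that $k(d,1)=\lfloor d/2\rfloor$ and
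$k(d,2)=\lfloor(d+1)/3\rfloor$. The order of magnitude in general was found by
Linial and Novik \cite{LinNov}:
\begin{equation}\label{LN}
\frac{C_1d}{1+\log(m/d)}\leq k(d,n)\leq1+\frac{C_2d}{1+\log(m/d)}
\end{equation}
for some absolute $C_1,C_2>0$. (For the lower bound see also \cite{RudVer}, and for a
survey see \cite{Tale}.) The constants have since been studied because $k(d,n)$ is
also the largest sparsity at which some $d\times m$ matrix lets
$\ell_1$-minimization recover every sparse vector. Following Donoho \cite{Donoho},
Donoho and Tanner \cite{DonTan} analyzed Gaussian projections of the cross-polytope
and obtained
$$k(d,n)\geq\Big(\frac1{2e}-o(1)\Big)\frac{d}{\log(m/d)}
\qquad\mbox{if $m/d\to\infty$ and $\log m=o(d)$.}$$
They also showed that $1/(2e)$ is the exact threshold for the expected number of faces
lost in such a projection. In the other direction, Foucart, Pajor, Rauhut and Ullrich
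\cite[Lemma 2.4]{FPRU} proved that $2s$-neighborliness forces
$d\geq s\log(m/4s)/\log9$. In the same range this gives an upper bound with the
constant $2\log9\approx4.39$. To our knowledge these are the best constants on
record. We improve both.

\begin{theorem}\label{main}
There are absolute constants $\eta,C>0$ such that
$$\Big(\frac1{2e}+\eta\Big)\frac{d}{\log(m/d)}-C\ \leq\ k(d,n)\ \leq\
1+\frac{d-1}{\log(4m/d)}.$$
The upper bound holds for all $d$ and $n$, and the lower bound holds whenever
$m\geq Cd$. In particular, one can take $C_2=1$ in \eqref{LN}.
\end{theorem}

Our $\eta$ is very small, and we do not estimate it. The point of the lower bound is
that the natural guess $k(d,n)\sim d/(2e\log(m/d))$ is false. The upper bound comes
from the following inequality.

\begin{theorem}\label{vertices}
For $k\geq2$, a $k$-neighborly cs $d$-polytope has at most
$k\left(\frac{k}{k-1}\right)^{d-1}$ vertices.
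\end{theorem}

For $k=2$ this is the bound $2^d$ of \cite[Theorem 1.2]{LinNov}, which is tight up to
a factor of $2$ by a construction of Novik \cite{Novik}. For $k=3$ it replaces the
bound $2\sqrt2\cdot3^{d/2}$ stated in \cite{Novik} by $2(3/2)^d$.

When there are few vertices we can identify the constant. Let
$\gamma=0.2390\ldots$ be the probability that a standard normal variable exceeds
$\sqrt{2\log2}$ in absolute value. Schneider \cite{Schneider} proved that
$\liminf_{d\to\infty}k(d,n)/d\geq\gamma$ for each fixed $n$. Dwork, McSherry and
Talwar \cite{DMT} showed that $\gamma$ is the threshold for Gaussian matrices when
$n/d$ is small. We show that no other construction does better.

\begin{theorem}\label{few}
If $d,n\to\infty$, then $k(d,n)\leq(\gamma+o(1))d$. If moreover $n=o(d)$, then
$k(d,n)=(\gamma+o(1))d$.
\end{theorem}

Section 2 contains the proofs of Theorem \ref{vertices} and of the upper bound in
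Theorem \ref{main}. The earlier upper bounds pack disjoint translates of $P$ into a
dilate of $P$, following Danzer and Gr\"unbaum \cite{DanzGr}. We instead follow a
random point as it travels inside a dilate of $P$. Section 3 recalls the
translation of the problem into one about subspaces, together with a tool from
integral geometry. The lower bound is proved in Section 4, by replacing a small
fraction of the rows of a Gaussian matrix with sparse rows. The gain appears only at
second order, and it has the right sign because $e<3$. Theorem \ref{few} is proved in
Section 5.

\section{The upper bound for all $d$ and $n$}
Let $P$ be a $k$-neighborly cs $d$-polytope with vertices $\pm v_1,\ldots,\pm v_m$,
where $k\geq2$, and let $\|\cdot\|$ be the norm whose unit ball is $P$.
Neighborliness is used only through the next observation.

\begin{lemma}\label{norm}
If $a_1,\ldots,a_m$ are integers with $\sum_i|a_i|=k$, then $\|\sum_ia_iv_i\|=k$.
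\end{lemma}
\begin{proof}
The vertices $\operatorname{sign}(a_i)v_i$ with $a_i\neq0$ number at most $k$ and
include no antipodal pair, so they lie in a common proper face. That face contains
their convex combination $\frac1k\sum_ia_iv_i$.
\end{proof}

We also need a way to move the points of a convex set in a given direction without
disturbing the uniform distribution.

\begin{lemma}\label{shift}
Let $K\subset\R^d$ be a bounded open convex set and let $0\neq v\in\R^d$. There is a
volume-preserving bijection $T:K\to K$ of the form $T(x)=x+a(x)v$, where
$a:K\to\Z$ is measurable and
$$\int_K|a(x)|\,dx=2\vol\big(K\cap(K-v)\big).$$
\end{lemma}
\begin{proof}
For $x\in K$, the set $(x+\Z v)\cap K$ is a finite progression
$y,y+v,\ldots,y+\ell v$. Let $T$ permute each such progression cyclically: it sends
$y+\ell v$ to $y$ and adds $v$ to every other term. Then $T$ is a bijection, and $K$
splits into finitely many Borel sets on each of which $T$ is a translation. Hence $T$
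preserves volume. It follows that $\int_K(T(x)-x)\,dx=0$, that is, $\int_Ka=0$.
Finally, $a=1$ on $K\cap(K-v)$ and $a\leq0$ elsewhere.
\end{proof}

The proof below moves all points simultaneously, one direction after another, and
averages the lengths of their routes. This device comes from graph theory. It gives
the well-known short proof of the Graham--Kleitman theorem on increasing trails
\cite{GraKle}, and it is in the spirit of Leader and Long's theorem on long geodesics
in subgraphs of the cube \cite{LeaLon}.

\begin{proof}[Proof of Theorem \ref{vertices}]
Take $K=\Int(\frac k2P)$, and let $T_i$ be the map of Lemma \ref{shift} for the vector
$v_i$. Since $K\cap(K-v_i)$ contains $\Int(\frac{k-1}2P)-\frac12v_i$, we have
$$\vol\big(K\cap(K-v_i)\big)\geq(1-1/k)^d\vol(K).$$
Choose $x_0$ uniformly in $K$, and put $x_i=T_i(x_{i-1})=x_{i-1}+a_iv_i$ for
$i=1,\ldots,m$. Every $x_i$ is uniformly distributed in $K$, and so
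$\E|a_i|\geq2(1-1/k)^d$.

We claim that $\sum_i|a_i|\leq k-1$ for every choice of $x_0$. The polygonal path
$x_0x_1\ldots x_m$ lies in $K$ by convexity. It consists of $\sum_i|a_i|$ steps, each
equal to a vertex of $P$, and it never uses both $v_i$ and $-v_i$. If it had at least
$k$ steps, then by Lemma \ref{norm} the point $y$ reached after exactly $k$ steps
would satisfy $\|y-x_0\|=k$. This is impossible, as $y$ and $x_0$ both have norm less
than $k/2$.

Taking expectations gives $2m(1-1/k)^d\leq k-1$, which is the assertion.
\end{proof}

To deduce the upper bound in Theorem \ref{main}, let $k=k(d,n)$. We may assume that
$k\geq2$. Since $k\leq d/2$ (see Section 3),
$$\frac{4m}d\leq\frac{2m}k\leq\Big(1+\frac1{k-1}\Big)^{d-1}
\leq\exp\Big(\frac{d-1}{k-1}\Big),$$
and it remains to take logarithms. \hfill$\square$

\section{Null spaces and cones}
A subspace $N\subset\R^m$ has the {\em null space property of order $k$} if
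\begin{equation}\label{NSP}
\sum_{i\in I}|x_i|<\sum_{i\notin I}|x_i|\qquad
\mbox{for all $0\neq x\in N$ and all $I\subset\{1,\ldots,m\}$ with $|I|\leq k$.}
\end{equation}
The following criterion is \cite[Lemma 3.1]{LinNov}, in the form given in Section 5
of that paper. It rests on the cs transforms of \cite{McMShep}.

\begin{lemma}\label{criterion}
We have $k(d,n)\geq k$ if and only if some $n$-dimensional subspace of $\R^m$ has the
null space property of order $k$.
\end{lemma}

Intersecting $N$ with a coordinate hyperplane shows that $k(d,n)$ is nonincreasing in
$n$. Also, an $n$-dimensional subspace of $\R^m$ contains a nonzero vector with at
most $d+1$ nonzero coordinates, whence $k(d,n)\leq d/2$.

From here until the end of Section 4 we set
$$r:=1/e,\qquad p:=1-r,\qquad\beta:=p/r=e-1.$$
For a cone $\mathcal D\subset\R^m$ let
$\mathcal D^\circ=\{y:\langle y,x\rangle\leq0\mbox{ for all }x\in\mathcal D\}$. The
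next estimate is a direct consequence of standard conic integral geometry.

\begin{lemma}\label{cone}
Let $\mathcal D\subset\R^m$ be a polyhedral cone and let $1\leq q<m$. Let $G$ be a
$q\times m$ matrix and $g\in\R^m$ a vector, both with independent standard normal
entries. Then
$$\Prob\big(\mathcal D\cap\ker G\neq\{0\}\big)\leq
2e^{-q/2}\,\E\exp\Big(\frac p2\dist^2(g,\mathcal D^\circ)\Big).$$
\end{lemma}
\begin{proof}
Let $\nu_0,\ldots,\nu_m\geq0$ be the conic intrinsic volumes of $\mathcal D$. If
$\mathcal D$ is not a subspace, then by the conic Crofton formula
\cite[Section 5]{ALMT} the probability on the left equals
$2(\nu_{q+1}+\nu_{q+3}+\cdots)$. If $\mathcal D$ is a subspace, it equals
$\sum_{j>q}\nu_j$. On the other hand, $\dist^2(g,\mathcal D^\circ)$ is the squared
length of the projection of $g$ onto $\mathcal D$. By \cite[Corollary 3.2]{McCTro} its
law is the mixture of the $\chi^2_j$ laws with weights $\nu_j$. The expectation on the
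right is therefore $\sum_j(1-p)^{-j/2}\nu_j=\sum_je^{j/2}\nu_j$.
\end{proof}

\section{Configurations that pass the Gaussian threshold}
In the union bound below, each Gaussian row contributes the factor $e^{-1/2}$ of
Lemma \ref{cone}. We show that suitable sparse rows contribute slightly less. This
reduces to a calculation with one integer-valued random variable.

For an integer $\lambda\geq1$ put
$$z:=\lambda+\frac p2,\qquad b:=\lambda-\frac r2,\qquad
\omega(x):=x-\lambda-\lambda\log\frac x\lambda.$$
Let $W$ be the difference of two independent Poisson variables of mean $z/2$, and let
$$J(y):=\max_{t\in\R}\big(yt-b(\cosh t-1)\big)\geq0.$$
The maximum is attained at $t=\arsinh(y/b)$.

\begin{lemma}\label{expansion}
As $\lambda\to\infty$,
$$\omega(z)+\beta\omega(b)+\log\E e^{-\beta J(W)}
=-\frac12+\frac{p(1-3r)}{48\lambda^2}+O(\lambda^{-3}).$$
In particular, since $3r>1$, the left side is less than $-1/2$ for large $\lambda$.
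\end{lemma}
\begin{proof}
Write $h=1/\lambda$, $s=\beta z/b$, $\rho=1/(1+s)$ and $X=W/\sqrt z$. We have
$J(y)=b\,j(y/b)$, where $j(t)=\int_0^t\arsinh u\,du$, and
$\E e^{i\xi X}=\exp(-z(1-\cos(\xi/\sqrt z)))$. Both $j(t)$ and $1-\cos t$ lie between
$0$ and $t^2/2$, and for all real $t$
$$j(t)=\frac{t^2}2-\frac{t^4}{24}+\frac{t^6}{80}+O(t^8),\qquad
1-\cos t=\frac{t^2}2-\frac{t^4}{24}+\frac{t^6}{720}+O(t^8).$$
For $0\leq\Delta\leq a$ we have
$|e^{-a+\Delta}-e^{-a}(1+\Delta+\Delta^2/2)|\leq\Delta^3$. Hence, uniformly in
$x,\xi\in\R$,
\begin{align}
e^{-\beta J(\sqrt z\,x)}&=e^{-sx^2/2}Q(x)+O\big(h^3(1+x^{12})\big),\label{first}\\
\E e^{i\xi X}&=e^{-\xi^2/2}\Big(1+\frac{\xi^4}{24z}
+\frac{h^2\xi^8}{1152}-\frac{h^2\xi^6}{720}\Big)+O\big(h^3(1+\xi^{12})\big),
\label{second}
\end{align}
where
$$Q(x)=1+\frac{\beta z^2x^4}{24b^3}+\frac{h^2\beta^2x^8}{1152}-\frac{h^2\beta x^6}{80}.$$
The main term in \eqref{second} is the Fourier transform of
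$(2\pi)^{-1/2}e^{-x^2/2}R(x)$, where
$$R=1+\frac{H_4}{24z}+\frac{h^2H_8}{1152}+\frac{h^2H_6}{720}$$
and $H_4=x^4-6x^2+3$, $H_6$, $H_8$ are the monic Hermite polynomials.

The moment $\E X^{12}$ is bounded. The Fourier transform of $e^{-sx^2/2}Q(x)$ is
$e^{-\xi^2/(2s)}$ times a polynomial with bounded coefficients, and $s\to\beta$. So
\eqref{first}, \eqref{second} and Fourier inversion give
\begin{equation}\label{edgeworth}
\E e^{-\beta J(W)}=\sqrt\rho\ \E\big[Q(\zeta)R(\zeta)\big]+O(h^3),
\end{equation}
where $\zeta$ is normal with mean $0$ and variance $\rho$.

It remains to expand in $h$, using $p+r=1$ and $\beta r=p$. From
$z/b=1+h/2+rh^2/4+O(h^3)$ we get
$1/\rho=r^{-1}(1+ph/2+prh^2/4)+O(h^3)$. Therefore
\begin{equation}\label{termA}
\frac12\log\rho=-\frac12-\frac p4h+\frac{p(1-3r)}{16}h^2+O(h^3).
\end{equation}
Next, $\E\zeta^{2i}=(2i-1)!!\,\rho^i$ and $\E H_{2i}(\zeta)=(2i-1)!!\,(\rho-1)^i$.
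Since $\rho=r(1-ph/2)+O(h^2)$, we obtain
$\E[Q(\zeta)R(\zeta)]=1+S_1+S_2h^2+O(h^3)$ with
\begin{align*}
S_1&=\frac{(1-\rho)^2}{8z}+\frac{\beta z^2\rho^2}{8b^3}
=\frac{p^2h}8\Big(1+rh-\frac{ph}2\Big)+\frac{prh}8\Big(1+\frac{3rh}2\Big)+O(h^3)\\
&=\frac p8h+\frac{p(4r-1)}{16}h^2+O(h^3),\\
S_2&=\frac{105(p^2r^2+p^4)}{1152}-\frac{3pr^2}{16}-\frac{p^3}{48}
+\frac{p(105r^3-90r^2+9r)}{576}=\frac{p(27-83r)}{384}.
\end{align*}
The four terms of $S_2$ come, in order, from $x^8$ and $H_8$, from $x^6$, from $H_6$,
and from $x^4H_4$. Taking the logarithm subtracts a further $p^2h^2/128$, which leaves
\begin{equation}\label{termB}
\log\E\big[Q(\zeta)R(\zeta)\big]=\frac p8h+\frac{pr}{24}h^2+O(h^3).
\end{equation}
Finally, $\omega(\lambda+t)=t^2h/2-t^3h^2/3+O(h^3)$ for bounded $t$, so
\begin{equation}\label{termC}
\omega(z)+\beta\omega(b)=\frac p8h-\frac{p(1-2r)}{24}h^2+O(h^3).
\end{equation}
By \eqref{edgeworth}, the quantity in the lemma is the sum of \eqref{termA},
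\eqref{termB} and \eqref{termC}, up to $O(h^3)$. The terms linear in $h$ cancel, and
the coefficient of $h^2$ is $p(1-3r)(\frac1{16}-\frac1{24})$.
\end{proof}

We now pass from one coordinate to a block of $B$ coordinates. Call a random vector in
$\R^B$ a {\em spike} if it is uniformly distributed on $\{\pm e_1,\ldots,\pm e_B\}$.

\begin{lemma}\label{block}
There are an integer $\lambda\geq1$, a number $0<\delta<1$ and a bounded function
$\phi:\Z\to\R$ with the following property. Let $B$ be sufficiently large, let
$k=\lambda B$, and let $Y\in\Z^B$ be a sum of $k$ independent spikes. Then
$$\Psi(Y):=\sum_{\ell=1}^BY_\ell\,\phi(Y_\ell)
-k\log\Big(\frac1B\sum_{\ell=1}^B\cosh\phi(Y_\ell)\Big)$$
satisfies $\E e^{-\beta\Psi(Y)}\leq e^{-(1/2+\delta)B}$.
\end{lemma}
\begin{proof}
Fix $\lambda$ for which the left side in Lemma \ref{expansion} is less than $-1/2$. Let
$\phi(y)=\arsinh(y/b)$ for $|y|\leq y_0$, and $\phi(y)=0$ otherwise. The function
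$\widetilde J(y)=y\phi(y)-b(\cosh\phi(y)-1)$ equals $J(y)$ for $|y|\leq y_0$ and
vanishes otherwise. By bounded convergence we can fix $y_0$ and $0<\delta<1$ so that
$$\omega(z)+\beta\omega(b)+\log\E e^{-\beta\widetilde J(W)}\leq-\tfrac12-2\delta.$$
The inequality $\log x\leq\log(\lambda/b)+bx/\lambda-1$ gives
$\Psi(Y)\geq\sum_\ell\big(\widetilde J(Y_\ell)-\omega(b)\big)$.

Take each of the $2B$ vectors $\pm e_\ell$ an independent Poisson number of times, with
mean $z/2$, and add them up. The coordinates of this sum are independent copies of
$W$. Conditioned on the total number of summands being $k$, the sum is distributed as
$Y$. Since $k!\leq e\sqrt k(k/e)^k$, the conditioning event has probability
$$e^{-zB}\frac{(zB)^k}{k!}\geq\frac{e^{-B\omega(z)}}{e\sqrt k}.$$
Therefore
$$\E e^{-\beta\Psi(Y)}\leq e\sqrt k\,
\Big(e^{\omega(z)+\beta\omega(b)}\,\E e^{-\beta\widetilde J(W)}\Big)^B
\leq e\sqrt{\lambda B}\,e^{-(1/2+2\delta)B},$$
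which suffices when $B$ is large.
\end{proof}

We turn to the construction. Sparse random matrices are familiar in compressed sensing
(see, for example, \cite{BGIKS}). Here they supply only a small fraction of the rows,
so that Lemma \ref{cone} can be applied to the rest.

\begin{proposition}\label{construction}
Let $\lambda$ be as in Lemma \ref{block}. There are absolute constants $0<\kappa<1$,
$k_0$ and $L_0$ with the following property. If $k\geq k_0$ is a multiple of
$\lambda$, if $L:=\log(m/k)\geq L_0$, and if $d\geq(2e-\kappa)kL$, then
$k(d,n)\geq k$.
\end{proposition}
\begin{proof}
Let $\delta$ and $\phi$ be as in Lemma \ref{block}, and let $M\geq1$ be a bound on
$|\phi|$. Fix $0<\epsilon\leq1/M$ so small that
$$\kappa:=\delta\epsilon/\lambda-\beta M^2\epsilon^2>0.$$
Put $B=k/\lambda$, $w=\lfloor\epsilon L\rfloor$ and $q=d-wB$. Since $wB\leq kL<d<m$,
we have $1\leq q<m$.

Let $U$ be a $wB\times m$ matrix with independent columns $u_1,\ldots,u_m$, each made
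of $w$ independent spikes in $\R^B$. Let $G$ be an independent $q\times m$ standard
Gaussian matrix. The subspace $N=\ker U\cap\ker G$ has dimension at least $n$. By
Lemma \ref{criterion} it suffices to show that $N$ satisfies \eqref{NSP} with positive
probability.

If \eqref{NSP} fails, then there are a $k$-set $I$ and signs $\sigma_i$ such that $N$
contains a nonzero vector of the cone
$\{x:\sum_{i\in I}\sigma_ix_i\geq\sum_{j\notin I}|x_j|\}$. The number of such cones is
$2^k\binom mk\leq(2e)^ke^{kL}$, and by symmetry this event has the same probability
$\pi_0$ for each of them. So consider
$$\mathcal D=\Big\{x\in\ker U:\ \sum_{i\leq k}x_i\geq\sum_{j>k}|x_j|\Big\}.$$
Applying Lemma \ref{cone} conditionally on $U$ gives
\begin{equation}\label{pi}
\pi_0\leq2e^{-q/2}\,\E\exp\Big(\frac p2\dist^2(g,\mathcal D^\circ)\Big),
\end{equation}
where the expectation is over $g$ and $U$.

\smallskip\noindent{\em Points of the polar cone.}
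Let $Y=u_1+\cdots+u_k$, with blocks $Y^{(1)},\ldots,Y^{(w)}\in\Z^B$, and let
$\theta\in\R^{wB}$ be obtained by applying $\phi$ to each coordinate of $Y$. Put
$$\Lambda=\sum_{t=1}^w\log\Big(\frac1B\sum_{\ell=1}^B\cosh\phi(Y^{(t)}_\ell)\Big),
\qquad\tau=\frac{2L+\Lambda}{\sqrt{2L}},\qquad
y_j=\frac{\langle\theta,u_j\rangle}{\sqrt{2L}}.$$
We have $0\leq\Lambda\leq Mw$ and $|\langle\theta,u_j\rangle|\leq Mw\leq L$. In
particular $|y_j|\leq\tau$. The vector $y=(y_1,\ldots,y_m)$ is orthogonal to $\ker U$.
Hence $y-\tau\xi\in\mathcal D^\circ$ whenever $\xi_i=1$ for $i\leq k$ and
$|\xi_j|\leq1$ for $j>k$. Choosing the best such $\xi$ and writing
$a_+=\max(a,0)$, we get
\begin{equation}\label{dist}
\dist^2(g,\mathcal D^\circ)\leq\sum_{i\leq k}(g_i+\tau-y_i)^2
+\sum_{j>k}(|g_j-y_j|-\tau)_+^2.
\end{equation}
Condition on $u_1,\ldots,u_k$. This fixes $\theta$, $\Lambda$ and $\tau$, and makes the
$m$ terms on the right of \eqref{dist} independent.

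\smallskip\noindent{\em The terms with $j>k$.}
For $s\geq0$,
$$\E\Big[e^{p(g_j-s)^2/2}\,\mathbf 1_{g_j>s}\Big]
\leq\frac{e^{-s^2/2}}{\sqrt{2\pi}}\int_0^\infty e^{-rx^2/2}\,dx
=\frac{\sqrt e}2e^{-s^2/2}\leq\frac{\sqrt e}2e^{L-s\sqrt{2L}}.$$
We use this with $s=\tau\pm y_j$ and then average over $u_j$. Since
$\E e^{\pm\langle\theta,u_j\rangle}=e^\Lambda$, the result is
$$\E\exp\Big(\frac p2(|g_j-y_j|-\tau)_+^2\Big)
\leq1+\sqrt e\,e^{L-(2L+\Lambda)+\Lambda}=1+\sqrt e\,\frac km.$$
Together these terms contribute a factor of at most $e^{\sqrt e\,k}$.

\smallskip\noindent{\em The terms with $i\leq k$.}
For real $a$ we have $\E e^{p(g_i+a)^2/2}=\sqrt e\,e^{\beta a^2/2}$. Put
$\Delta_i=\Lambda-\langle\theta,u_i\rangle$, so that $|\Delta_i|\leq2M\epsilon L$. Then
$$\frac{(\tau-y_i)^2}2=\frac{(2L+\Delta_i)^2}{4L}\leq L+\Delta_i+M^2\epsilon^2L,
\qquad\sum_{i\leq k}\Delta_i=-\sum_{t=1}^w\Psi(Y^{(t)}).$$
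Together these terms contribute a factor of at most
$$e^{k/2}\exp\Big(\beta(1+M^2\epsilon^2)kL-\beta\sum_{t=1}^w\Psi(Y^{(t)})\Big).$$

\smallskip\noindent{\em The union bound.}
Now average over $u_1,\ldots,u_k$. The blocks $Y^{(t)}$ are independent, and Lemma
\ref{block} applies to each of them if $k_0$ is large. Using $q+wB=d$ and
$wB\geq\epsilon kL/\lambda-k$, we conclude from \eqref{pi} that
\begin{align*}
\log\pi_0&\leq-\frac q2+\beta(1+M^2\epsilon^2)kL-\Big(\frac12+\delta\Big)wB+O(k)\\
&\leq-\frac d2+(\beta-\kappa)kL+O(k),
\end{align*}
with absolute implied constants. As $\beta+1=e$, the probability that $N$ violates
\eqref{NSP} is at most
$$\exp\Big(-\frac d2+(e-\kappa)kL+O(k)\Big)\leq\exp\Big(-\frac\kappa2kL+O(k)\Big).$$
This is less than $1$ if $L_0$ is large.
\end{proof}

The lower bound in Theorem \ref{main} now follows. Choose $\eta>0$ with
$(\frac1{2e}+\eta)(2e-\kappa)<1$, and put $\ell=\log(m/d)$ and
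$k^*=(\frac1{2e}+\eta)d/\ell$. If $k^*\leq k_0+\lambda$, there is nothing to prove
once $C\geq k_0+\lambda$. Otherwise let $k$ be the largest multiple of $\lambda$ not
exceeding $k^*$. Then $k\geq k_0$ and $k\geq k^*/2$. For $m\geq Cd$ with $C$ large we
also have $k\leq d$, and so
$$\ell\leq\log(m/k)\leq\ell+\log(4e\ell).$$
Thus the hypotheses of Proposition \ref{construction} hold when $C$ is large enough,
and $k(d,n)\geq k>k^*-\lambda$. \hfill$\square$

\section{Polytopes with few vertices}
In this section we prove Theorem \ref{few}. The lower bound is known. By \cite{DMT},
for every $\gamma'<\gamma$ there is $C'$ such that, if $m\geq C'n$, the range of an
$m\times n$ Gaussian matrix has the null space property of order
$\lfloor\gamma'm\rfloor$ with probability tending to $1$ as $n\to\infty$. Lemma
\ref{criterion} then gives $k(d,n)\geq(\gamma-o(1))d$ when $n\to\infty$ and $n=o(d)$.

For the upper bound, monotonicity lets us replace $n$ by
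$\min(n,\lfloor\sqrt d\rfloor)$, after which $m=(1+o(1))d$. So it is enough to prove
the following.

\begin{lemma}
For all $d$ and $n$ we have $k(d,n)\leq(\gamma+O(n^{-1/4}))m$.
\end{lemma}
\begin{proof}
Let $N=\{(\langle\overline v_i,u\rangle)_{i=1}^m:u\in\R^n\}$ be an $n$-dimensional
subspace satisfying \eqref{NSP}. By compactness, \eqref{NSP} survives small
perturbations, so we may assume that any $n$ of the vectors $\overline v_i\in\R^n$ are
linearly independent. A theorem of Forster \cite{Forster} then says that, after an
invertible linear map is applied to the $\overline v_i$, the unit vectors
$a_i=\overline v_i/\|\overline v_i\|_2$ satisfy $\sum_ia_ia_i^T=\frac mn\mathrm{Id}$.
Such a map does not change $N$. It follows that
$\sum_{i,j}\langle a_i,a_j\rangle^2=m^2/n$.

Let $g$ be a standard Gaussian vector in $\R^n$ and let $t=\sqrt{2\log2}-n^{-1/4}>0$.
Define
$$x_i=\langle\overline v_i,g\rangle,\qquad I=\{i:|\langle a_i,g\rangle|>t\},\qquad
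F=\sum_{i\in I}|x_i|-\sum_{i\notin I}|x_i|.$$
With $\sigma=\sum_i\|\overline v_i\|_2$ we have $\E F^2\leq\sigma^2$ and
$\E F=\alpha\sigma$, where $\alpha=\sqrt{2/\pi}\,(2e^{-t^2/2}-1)$ is positive and of
order $n^{-1/4}$. The Cauchy--Schwarz inequality gives $\Prob(F>0)\geq\alpha^2$.

The indicator of $\{|x|>t\}$ is an even function, so its Hermite expansion has only
even terms. Hence the events $i\in I$ and $j\in I$ have covariance at most
$\frac14\langle a_i,a_j\rangle^2$, and $|I|$ has variance at most $m^2/(4n)$. By
Chebyshev's inequality, $|I|$ exceeds $\E|I|+m/(\alpha\sqrt n)$ with probability at
most $\alpha^2/4$. Since $\E|I|=(\gamma+O(n^{-1/4}))m$, some outcome has both $F>0$
and $|I|\leq(\gamma+O(n^{-1/4}))m$. For this outcome \eqref{NSP} forces $k<|I|$.
\end{proof}

\section{Concluding remarks}
The proof of Theorem \ref{vertices} needs only that $v_1,\ldots,v_m$ span the space and
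that any $k$ of them, with arbitrary signs, lie in a common proper face of the convex
hull of the $\pm v_i$. Nasz\'odi, Szil\'agyi and Weiner \cite{NSW} call a set
$X\subset\R^d$ antipodal of rank $k-1$ if any $k$ of its points are sent onto the
vertices of a $(k-1)$-simplex by an affine map that takes $X$ into the simplex. By a
covering argument they prove the similar-looking bound
$|X|\leq(k-1)(\frac k{k-1})^d$. That bound does not apply to our setting, since the
vertices of a cs $d$-polytope with $d\geq2$ are never antipodal of rank $2$. Ours does
apply to theirs: if $|X|\geq k$ and $X$ affinely spans $\R^d$, the vectors $(x,1)$,
$x\in X$, have the property above. This improves their bound to
$|X|\leq\frac k2(\frac k{k-1})^d$.

We have not determined the constant in the range $m/d\to\infty$, $\log m=o(d)$. Theorem
\ref{main} shows that there
$$\frac1{2e}<\liminf\frac{k(d,n)\log(m/d)}d\leq\limsup\frac{k(d,n)\log(m/d)}d\leq1.$$
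The ratio between the two bounds has dropped from about $23.9$ to less than
$2e\approx5.44$, but we do not know whether the limit exists. We also do not know
whether the base $k/(k-1)$ in Theorem \ref{vertices}, which is optimal for $k=2$, can
be lowered for any $k\geq3$. Finally, the construction in Section 4 is probabilistic,
and the problem raised in \cite{LinNov} of finding explicit examples remains open.

\end{document}
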